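\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[shortlabels]{enumitem}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Territories of competing pulled fronts and the failure of the equal-time principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a reaction-diffusion model for strains that invade an empty habitat and compete for one resource. The diffusivity is either constant or, as in the model of microbial colonies of Korolev et al., vanishes at saturation. The resulting pattern is usually predicted by the equal-time principle, according to which the sectors of a circular colony are bounded by logarithmic spirals. We determine the thin-front limit for any number of strains in any dimension. It is given by a recursion of control problems, which runs from the slowest strain to the fastest.

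The equal-time principle turns out to be exact for a flat inoculum and false for a round one. In the model of Korolev et al.\ with equal diffusivities, the sector boundary is $\theta=\beta(R-R_0)/\sqrt{RR_0}$ rather than $\theta=\beta\log(R/R_0)$, where $1+\beta^2$ is the ratio of the growth rates. A weakly beneficial mutant therefore encloses the resident at radius about $\pi^2R_0/\beta^2$ rather than $R_0e^{\pi/\beta}$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model and the main question}

In \cite{Korolev}, Korolev, M\"uller, Karahan, Murray, Hallatschek, and Nelson proposed a reaction-diffusion model for strains of microbes that colonize a Petri dish. Cells move and divide near the edge of the colony and stop doing so in its interior, which keeps a record of the competition in the form of sectors. We consider their model for $N$ strains that differ only in their growth rates $0<r_1\leq\dots\leq r_N$. In units where the width of a front is of order $\eps$, it reads
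\begin{equation}\label{e.model}
 \partial_tu_i=\eps\,\nabla\cdot\big(D(\rho)\nabla u_i\big)+\frac{r_i}{\eps}\,u_i(1-\rho)
 \quad\text{in }(0,\infty)\times\R^n,
 \qquad \rho=\sum_{j=1}^Nu_j,\qquad D(\rho)=(1-\rho)^\alpha .
\end{equation}
Here $u_i$ is the density of strain $i$ and $\alpha\geq0$. The case $n=N=2$, $\alpha=1$ is the one simulated for a circular colony in \cite[Figure 6]{Korolev}. The case $\alpha=0$ is the Lotka--Volterra system with critical competition. On its own, strain $i$ spreads with speed $c_i=2\sqrt{r_i}$.

We take $u_i(0,\cdot)=g_i$, where the $g_i\geq0$ are smooth with bounded derivatives and do not depend on $\eps$. We assume throughout that
\begin{equation}\label{e.data}
 G_i:=\{g_i>0\}\neq\emptyset,\qquad \sup\sum_ig_i<1,\qquad
 \text{and, if $\alpha>0$, the sets $\overline{G_i}$ are pairwise disjoint.}
\end{equation}
The open sets $G_i$ are otherwise arbitrary. The maximum principle gives $u_i>0$ for $t>0$ and
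\begin{equation}\label{e.apriori}
 1-\rho\geq\Big(1-\sup\sum_ig_i\Big)e^{-r_Nt/\eps}.
\end{equation}
Hence \eqref{e.model} is uniformly parabolic on bounded time intervals, and De Giorgi--Nash and Schauder estimates \cite{LSU} give a global smooth solution whose derivatives are bounded on such intervals.

The question is which strain occupies which part of the habitat as $\eps\to0$. The accepted answer is the \emph{equal-time principle} of \cite[Section 4]{Korolev}; see also \cite{HN}. Each strain advances with constant speed $c_i$, it cannot enter the territory of another, and the boundaries lie where two strains arrive simultaneously. Suppose, for instance, that a resident fills a disk of radius $R_0$ and that a faster mutant appears on the rim. The edge of the mutant sector should then lie at radius $R=R_0+c_1t$ and move with speed $c_2$. In polar coordinates this gives the logarithmic spiral
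\begin{equation}\label{e.spiral}
 \theta=\beta\log\frac R{R_0},\qquad \beta:=\sqrt{r_2/r_1-1}.
\end{equation}
This curve is used in \cite{Korolev} to measure fitness, and the same construction underlies the tumor model of \cite{AKN}. The principle is supported by simulations, but to our knowledge it has been neither derived from \eqref{e.model} nor refuted.

There is a large mathematical literature on several species invading open space; see the survey \cite{LWY}. In one dimension, the spreading speeds are known in many cases for two or three competitors \cite{GL,LLL1,LLL2}. Following \cite{HS,GL}, it is understood that a fast species can accelerate a slower one that follows it, through the far tail of the latter. In higher dimensions, the strong competition of two species is treated in \cite{BG,Guo}. The critical case has a continuum of equilibria and is less understood. Alfaro and Xiao \cite{AX} studied it for two species on the line, with constant but possibly different diffusivities. They showed that, from compactly supported data, the faster species excludes the slower. None of these works describes the frozen territories of \eqref{e.model}.

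Our results may be summarized as follows.
\begin{itemize}
\item We identify the limit of \eqref{e.model} for all $n$, $N$, and $\alpha$. No comparison principle for the system is used.
\item We show that the equal-time principle is correct for a flat inoculum.
\item We show that it is incorrect for a round one, for every $\alpha\geq0$ and every $r_2>r_1$, and we find the curve that replaces \eqref{e.spiral}.
\end{itemize}

\subsection{Statement of the results}

\subsubsection{The control problems and the thin-front limit}

We begin with a formal argument, in the spirit of Freidlin \cite{F} and Evans and Souganidis \cite{ES}. The function $U=-\eps\log u_k$ is nonnegative and, up to a term with a factor $\eps$, solves
\[
 \partial_tU+D(\rho)|\nabla U|^2+r_k(1-\rho)=0 .
\]
We expect $\rho$ to be close to $0$ or $1$ away from the fronts. If a faster strain blocks a lineage of strain $k$, then it can follow the rest of that lineage and reach the endpoint first. To decide where strain $k$ can win, it should therefore be enough to know where the \emph{slower} strains are.

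This suggests the following recursion. Let $T_0\equiv+\infty$. Given $T_{k-1}$, define
\begin{equation}\label{e.L}
 L_k(s,x,v)=\begin{cases}
 \frac14|v|^2-r_k&\text{if }s\leq T_{k-1}(x),\\
 \frac14|v|^2&\text{if }s>T_{k-1}(x),\text{ and either }\alpha=0\text{ or }v=0,\\
 +\infty&\text{otherwise.}
 \end{cases}
\end{equation}
We call $\gamma\in H^1(0,t;\R^n)$ a \emph{$k$-admissible path} of duration $t\geq0$ if
\begin{equation}\label{e.admissible}
 \gamma(0)\in\overline{G_k}\qquad\text{and}\qquad
 \int_{s_0}^tL_k(s,\gamma(s),\dot\gamma(s))\,ds\leq0\quad\text{for all }s_0\in[0,t].
\end{equation}
As in \cite{F,ES}, the condition on all terminal segments reflects the bound $u_k\leq1$. Growth can repair an earlier loss, but it cannot be saved for later. We set
\begin{equation}\label{e.tau}
 \tau_k(x)=\inf\{t:\text{a $k$-admissible path of duration $t$ ends at }x\},
 \qquad T_k=\min\{T_{k-1},\tau_k\}.
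\end{equation}
The \emph{invasion time} and the \emph{territories} are
\[
 T=T_N=\min_k\tau_k,\qquad \Omega_k=\{x:\tau_k(x)<\tau_j(x)\text{ for all }j\neq k\}.
\]

\begin{theorem}\label{t.main}
Assume \eqref{e.data}. Then $T$ is Lipschitz continuous, and the following hold as $\eps\to0$.
\begin{enumerate}[(i)]
\item We have $\rho\to0$ locally uniformly in $\{0<t<T(x)\}$, and $\rho\to1$ locally uniformly in $\{t>T(x)\}$.
\item If $\tau_j(x_0)>T(x_0)$, then there is a ball $B$ centered at $x_0$ with the following property. For each $t_1>0$ there is $c>0$ such that, for all small $\eps$,
\[
 \sup_{0\leq t\leq t_1}\int_Bu_j(t,x)^2\,dx\leq e^{-c/\eps}.
\]
\end{enumerate}
In particular, if $x_0\in\Omega_k$ and $t>T(x_0)$, then $u_k(t,\cdot)\to1$ in $L^2$ on a neighborhood of $x_0$.
\end{theorem}

\subsubsection{Flat and round colonies}

The equal-time principle amounts to requiring $|\dot\gamma|\leq c_k$ at every instant, whereas \eqref{e.admissible} constrains only averages of $|\dot\gamma|^2$. This makes no difference when a straight path is available.

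\begin{proposition}\label{p.flat}
Let $N=2$, $G_1=\{x_n<0\}$, and $\overline{G_2}\subset\{x_n>0\}$. Then $x\in\Omega_2$ if $\dist(x,G_2)/c_2<\dist(x,G_1)/c_1$, and $x\in\Omega_1$ if the reverse strict inequality holds.
\end{proposition}

As $G_2$ shrinks to the origin, we recover the straight sector of half-opening $\arctan\beta$ predicted in \cite{Korolev}. For a round colony, define
\begin{equation}\label{e.Theta}
 \Theta(R)=\beta\,\frac{R-R_0}{\sqrt{RR_0}}=2\beta\sinh\Big(\frac12\log\frac R{R_0}\Big).
\end{equation}

\begin{theorem}\label{t.round}
Let $n\geq2$, $N=2$, and $r_1<r_2$. Let $G_1=B_{R_0}(0)$ and $\overline{G_2}\subset B_\delta(R_0e_1)\setminus\overline{G_1}$. Fix $x$ with $R=|x|>R_0$, and let $\theta\in[0,\pi]$ be the angle between $x$ and $e_1$. The following hold for all sufficiently small $\delta$.
\begin{enumerate}[(i)]
\item If $\theta<\Theta(R)$, then $x\in\Omega_2$.
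\item If $\theta>\Theta(R)$, then $x\in\Omega_1$, provided that either $\alpha>0$ or $\beta^2(R/R_0-1)<\sqrt{1+\beta^2}$.
\end{enumerate}
\end{theorem}

Since $\Theta(R)>\beta\log(R/R_0)$ for every $R>R_0$, the spiral \eqref{e.spiral} lies inside the territory of the mutant. The reason is that the winning lineage runs along the front of the resident with constant \emph{angular momentum} rather than constant speed. It moves faster than $c_2$ while the colony is small and angle is cheap, and it recovers later by moving slower than $c_2$.

When $\alpha>0$, the resident is enclosed at the radius $R_*$ where $\Theta=\pi$:
\begin{equation}\label{e.Rstar}
 R_*=R_0\bigg(\frac{\pi+\sqrt{\pi^2+4\beta^2}}{2\beta}\bigg)^2 .
\end{equation}
The equal-time value is $R_0e^{\pi/\beta}$. For $c_2/c_1=1.1$, these radii are about $49R_0$ and $949R_0$. On the other hand, \eqref{e.spiral} and \eqref{e.Theta} differ by less than $4\%$ when $R\leq2.5R_0$, so the discrepancy is hard to see in a colony that has not grown much.

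\subsubsection{Methods and scope}

It is classical that pulled fronts in heterogeneous media need not obey Huygens' principle \cite{F,ES,MS}, and optimal paths that follow a front appear in \cite{CHMTD}. Here the heterogeneity is created by the solution, and for $\alpha>0$ the diffusivity degenerates across each front. We therefore use two integral estimates that require no smoothness of $D(\rho)$ uniformly in $\eps$. One is the weighted $L^2$ estimate of Davies \cite{Davies}, and the other is a truncated form of the logarithmic estimate of Nash \cite{Nash}. They are coupled by an induction on the strains, in which the lower bound is proved for the \emph{sum} $u_k+\dots+u_N$.

We do not treat strain-dependent diffusivities or the additional interaction terms allowed in \cite{Korolev}, and we make no claim about the composition at points where $\min_k\tau_k$ is attained twice. Our results concern the deterministic equation. The winning lineages pass through exponentially small densities, so finite populations may behave differently; compare \cite{MRT}.

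\subsection{Organization}
In Section \ref{s.control} we study the control problems and prove Proposition \ref{p.flat} and Theorem \ref{t.round}. Sections \ref{s.upper} and \ref{s.lower} contain the two halves of the induction, which are combined in Section \ref{s.proof}. The proofs of four technical lemmas are collected in Section \ref{s.technical}.

\subsection{Notation}
We suppress the dependence of $u_i$ and $\rho$ on $\eps$. The positive constants $c$ and $C$ may change from line to line and never depend on $\eps$. The \emph{microscopic variables} are $(t/\eps,x/\eps)$; in them, \eqref{e.model} holds with $\eps=1$.

\section{Consequences of the control formulation}\label{s.control}

This section does not use the partial differential equation.

\subsection{Basic properties}

An admissible path remains admissible when we append a piece on which $L_k\leq0$. In particular, we may always extend it by waiting at its endpoint.

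\begin{lemma}\label{l.basic}
For $1\leq k\leq N$, the following hold.
\begin{enumerate}[(i)]
\item We have $\tau_k\geq\dist(\cdot,G_k)/c_k$, with equality if $k=1$.
\item The function $T_k$ is Lipschitz continuous with constant $1/c_1$.
\item Let $\alpha>0$, and let $\gamma$ be $k$-admissible of duration $t\leq T_{k-1}(\gamma(t))$. Then $s\leq T_{k-1}(\gamma(s))$ for all $s\in[0,t]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The inequality in (i) follows from $L_k\geq\frac14|v|^2-r_k$ and the Cauchy--Schwarz inequality. For $k=1$, a straight path of speed $c_1$ gives equality.

We prove (ii) by induction, the case $k=1$ being (i). We must show that $T_k(y)\leq T_k(x)+|x-y|/c_1$. This is clear if $T_k(x)=T_{k-1}(x)$. Otherwise, take any $k$-admissible path of duration $t$ that ends at $x$, and continue it along the segment $[x,y]$ with speed $c_1\leq c_k$. If $s\leq T_{k-1}$ along the segment, then the new path is admissible. If not, some point $z$ of the segment satisfies $T_{k-1}(z)<t+|z-x|/c_1$, and we apply the induction hypothesis to $z$ and $y$. In both cases $T_k(y)\leq t+|x-y|/c_1$. It remains to take the infimum over $t$.

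For (iii), suppose that $s>T_{k-1}(\gamma(s))$, and let $s'\in(s,t]$ be the first later time with $s'\leq T_{k-1}(\gamma(s'))$. The action is finite, so $\gamma$ is constant on $[s,s']$. Then $T_{k-1}(\gamma(s'))<s<s'$, a contradiction.
\end{proof}

We also need a regularized value function. Fix $k$. For $\nu\in(0,1)$, let
\[
 \chi^\nu(s,x)=\max\Big\{\nu,\ \min\Big\{1,\ 2-\frac{s-T_{k-1}(x)}\nu\Big\}\Big\},
 \qquad L^\nu(s,x,v)=\frac{|v|^2}{4\chi^\nu(s,x)^\alpha}-r_k\chi^\nu(s,x).
\]
The function $\chi^\nu$ is Lipschitz continuous, takes values in $[\nu,1]$, and equals $1$ on $\{s\leq T_{k-1}(x)+\nu\}$. Moreover, $L^\nu$ increases to $L_k$ as $\nu\downarrow0$. For $t\geq0$, define
\begin{equation}\label{e.V}
 V^\nu(t,x)=\inf\Big\{\max_{-\nu\leq s_0\leq t}\int_{s_0}^tL^\nu(s,\gamma,\dot\gamma)\,ds:\
 \gamma\in H^1(-\nu,t),\ \gamma(-\nu)\in\overline{G_k},\ \gamma(t)=x\Big\}\geq0 .
\end{equation}
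The next lemma is proved in Section \ref{s.technical}.

\begin{lemma}\label{l.V}
\begin{enumerate}[(i)]
\item The function $V^\nu$ is locally Lipschitz on $[0,\infty)\times\R^n$, vanishes on $\{0\}\times\overline{G_k}$, and satisfies
\[
 \partial_tV^\nu+(\chi^\nu)^\alpha|\nabla V^\nu|^2+r_k\chi^\nu\leq0\qquad\text{a.e. in }\{V^\nu>0\}.
\]
\item The following are equivalent: {\rm(a)} $\tau_k(x)\leq t$; {\rm(b)} $V^\nu(t,x)=0$ for all $\nu$; {\rm(c)} a $k$-admissible path of duration $t$ ends at $x$.
\end{enumerate}
\end{lemma}

\subsection{Flat colonies}

\begin{proof}[Proof of Proposition \ref{p.flat}]
The second claim follows from Lemma \ref{l.basic}(i). For the first, note that $x_n>0$, and let $\gamma$ go straight to $x$, with speed $c_2$, from a nearest point of $\overline{G_2}$. The function $s\mapsto\gamma_n(s)/c_1-s$ is affine and positive at both ends. Hence $s<T_1(\gamma(s))$ throughout, so $L_2=0$ along $\gamma$ and $\tau_2(x)\leq\dist(x,G_2)/c_2<\tau_1(x)$.
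\end{proof}

\subsection{Round colonies}

After rescaling space and time, we may assume that $R_0=1$ and $T_1(y)=(|y|-1)_+$. Up to a positive factor, the running cost of strain $2$ along a path is then, for $s>0$,
\[
 \Lambda(s)=|\dot\gamma(s)|^2-(1+\beta^2)\quad\text{if }|\gamma(s)|\geq1+s .
\]
If $|\gamma(s)|<1+s$ and $\alpha=0$, it is $\Lambda(s)=|\dot\gamma(s)|^2$.

\begin{proof}[Proof of Theorem \ref{t.round}(i)]
Take $y\in G_2$. Let $a=|y|>1$, let $\theta'$ be the angle between $y$ and $x$, and set $t=R-a$. As $\delta\to0$, we have $a\to1$ and $\theta'\to\theta$. In a plane that contains $0$, $x$, and $y$, consider the path from $y$ with radius $a+s$ and angular velocity $\lambda/(a+s)^2$. Since $\int_0^t(a+s)^{-2}ds=t/(aR)$, it reaches $x$ at time $t$ if we choose $\lambda=\theta'aR/t$. Along this path,
\[
 \Lambda(s)=\frac{\lambda^2}{(a+s)^2}-\beta^2
 \qquad\text{and}\qquad
 \int_0^t\Lambda\,ds=\frac{(\theta')^2aR}t-\beta^2t .
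\]
The integral is negative for small $\delta$, because $\theta<\Theta(R)$. As $\Lambda$ is nonincreasing, its integral over every terminal segment is nonpositive. (Freidlin's condition is checked in a similar way, for paths that are first fast and then slow, in \cite{HL}.) Thus the path is admissible, and $\tau_2(x)\leq R-a<R-1=\tau_1(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.round}(ii)]
Let $t=R-1=\tau_1(x)$ and $\lambda=\beta\sqrt R$, so that $\lambda\Theta(R)=\beta^2t$. Fix $\theta_1\in(\Theta(R),\theta]$. If $\alpha=0$, our hypothesis allows us to require also that
\begin{equation}\label{e.theta1}
 \lambda\theta_1\leq\sqrt{1+\beta^2}.
\end{equation}
Suppose that $\tau_2(x)\leq t$. By Lemma \ref{l.V}(ii), an admissible path $\gamma$ of duration $t$ ends at $x$. Let $p(s)=|\gamma(s)|$, and let $\vartheta(s)\in[-\theta_1,0]$ be given by
\[
 \vartheta(s)=\min\{\text{angle between $\gamma(s)$ and $e_1$},\ \theta_1\}-\theta_1 .
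\]
Then $|\dot\gamma|^2\geq\dot p^2+p^2\dot\vartheta^2$ a.e.\ on $\{p>0\}$. Define
\[
 F(s)=2\lambda\vartheta\min\Big\{1,\frac p{1+s}\Big\}+2p-(2+\beta^2)s-\lambda^2\int_0^s\frac{ds'}{(1+s')^2},
\]
where the first term is $0$ if $p=0$. This is a Lipschitz function of $(s,\gamma(s))$, so it is absolutely continuous. We claim that $F'\leq\Lambda$ a.e.

On the set $\{p\geq1+s\}$, Young's inequality gives, a.e.,
\[
 F'=2\lambda\dot\vartheta+2\dot p-2-\beta^2-\frac{\lambda^2}{(1+s)^2}
 \leq p^2\dot\vartheta^2+\frac{\lambda^2}{p^2}+\dot p^2-1-\beta^2-\frac{\lambda^2}{(1+s)^2}\leq\Lambda .
\]
If $\alpha>0$, this is the only case, by Lemma \ref{l.basic}(iii). Now let $\alpha=0$. On $\{p=0\}$ we have $F'\leq0\leq\Lambda$ a.e. On $\{0<p<1+s\}$, write $\xi=\lambda\vartheta/(1+s)\in[-\lambda\theta_1,0]$. Then
\begin{align*}
 F'&=\frac{2\lambda p\dot\vartheta}{1+s}+2(1+\xi)\dot p-\frac{2\xi p}{1+s}-2-\beta^2-\frac{\lambda^2}{(1+s)^2}\\
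 &\leq|\dot\gamma|^2+\xi^2+2\xi\Big(1-\frac p{1+s}\Big)-(1+\beta^2)\leq|\dot\gamma|^2=\Lambda,
\end{align*}
where we used $\xi\leq0$ and \eqref{e.theta1}. This proves the claim.

Finally, $F(t)=2-2\beta^2t=2-2\lambda\Theta(R)$ and $F(0)=2-2\lambda\theta_1+O(\delta)$. Hence
\[
 \int_0^t\Lambda\,ds\geq2\lambda(\theta_1-\Theta(R))-O(\delta)>0
\]
for small $\delta$, which contradicts \eqref{e.admissible}.
\end{proof}

Some restriction on $R$ is necessary when $\alpha=0$, because the mutant can then cross the colony. Indeed, go straight from $G_2$ to $-(3+\delta)e_1$ in time $2$, at a cost of at most $8+O(\delta)$. Then move outward with speed $1$, so that $\Lambda=-\beta^2$. For small $\delta$, this shows that $-Re_1\in\Omega_2$ if $R>3+8/\beta^2$. When $\beta$ is small, this threshold is less than $R_*$, since $R_*>\pi^2/\beta^2$.

\section{The upper bound on strain $k$}\label{s.upper}

We prove the following two statements by induction on $k$.
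\begin{enumerate}
\item[(A$_k$)] If $0\leq t_0<\tau_k(x_0)$, then there are a neighborhood $I\times B$ of $(t_0,x_0)$ in $[0,\infty)\times\R^n$ and $c>0$ such that $\sup_{t\in I}\int_Bu_k^2\,dx\leq e^{-c/\eps}$ for small $\eps$.
\item[(B$_k$)] We have $\rho\to1$ locally uniformly in $\{t>T_k(x)\}$.
\end{enumerate}
Statement (B$_0$) is vacuous. We begin with the weighted estimate.

\begin{lemma}\label{l.energy}
Let $\phi$ be a Lipschitz function on $[t_0,t_1]\times\R^n$ that is independent of $\eps$ and satisfies $\phi\leq C-c|x|$. Suppose that $\eps\leq1$ and
\begin{equation}\label{e.weight}
 \partial_t\phi+D(\rho)|\nabla\phi|^2+r_j(1-\rho)\leq0\qquad\text{a.e. in }\{\phi>0\}.
\end{equation}
Then, for $t\in[t_0,t_1]$,
\[
 \int u_j^2e^{2\phi/\eps}(t,x)\,dx\leq\int u_j^2e^{2\phi/\eps}(t_0,x)\,dx+\frac C\eps .
\]
\end{lemma}

\begin{proof}
Write $u=u_j$. Integrating by parts and completing the square, we find, for a.e.\ $t$,
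\begin{align*}
 \frac12\frac d{dt}\int u^2e^{2\phi/\eps}
 &=\int\Big[-\eps D|\nabla u|^2-2Du\nabla u\cdot\nabla\phi+\frac{u^2}\eps\big(\partial_t\phi+r_j(1-\rho)\big)\Big]e^{2\phi/\eps}\\
 &\leq\frac1\eps\int u^2e^{2\phi/\eps}\big[\partial_t\phi+D|\nabla\phi|^2+r_j(1-\rho)\big].
\end{align*}
The last bracket is bounded, and it is nonpositive on $\{\phi>0\}$. On $\{\phi\leq0\}$ we have $u^2e^{2\phi/\eps}\leq e^{2\phi}\leq Ce^{-2c|x|}$. Thus the right-hand side is at most $C/\eps$.
\end{proof}

\begin{proposition}\label{p.upper}
Statement {\rm(B$_{k-1}$)} implies {\rm(A$_k$)}.
\end{proposition}

\begin{proof}
Let $t_0<\tau_k(x_0)$. By Lemma \ref{l.V}(ii), there is $\nu$ with $V^\nu(t_0,x_0)>0$. On $[0,t_0+1]\times\R^n$, set
\[
 \phi=\min\big\{V^\nu,\ C_0-|x|-(1+r_k)t\big\},
\]
with $C_0$ so large that $\phi(t_0,x_0)>0$. Then $\phi$ is Lipschitz and $\{\phi>0\}$ is bounded. Since $\chi^\nu\leq1$, Lemma \ref{l.V}(i) gives
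\[
 \partial_t\phi+(\chi^\nu)^\alpha|\nabla\phi|^2+r_k\chi^\nu\leq0\qquad\text{a.e. in }\{\phi>0\}.
\]
For small $\eps$, we have $1-\rho\leq\chi^\nu$ on $\{\phi>0\}$. Indeed, $\chi^\nu=1$ where $t\leq T_{k-1}(x)+\nu$, and on the remaining part (B$_{k-1}$) gives $1-\rho\leq\nu$. Therefore \eqref{e.weight} holds with $j=k$. Since $\phi(0,\cdot)\leq0$ on $G_k$, Lemma \ref{l.energy} yields $\int u_k^2e^{2\phi/\eps}dx\leq C/\eps$ for all $t\leq t_0+1$. We conclude because $\phi$ is bounded below by a positive constant near $(t_0,x_0)$.
\end{proof}

\section{The lower bound on the strains $k,\dots,N$}\label{s.lower}

\subsection{Preliminary estimates}

We use two classical regularity results.
\begin{enumerate}
\item[(R1)] Solutions $0\leq q\leq1$ of $\partial_tq=\frac1{1+\alpha}\Delta q^{1+\alpha}+f$ have an interior modulus of continuity that depends only on $n$, $\alpha$, and $\|f\|_\infty$ \cite{DiB,Sacks}. (For $\alpha=0$, this is the heat equation.)
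\item[(R2)] If $z\geq0$ satisfies $\partial_tz\leq\nabla\cdot(a\nabla z)+C_1z$ weakly in $Q=(-b,0]\times B_b$, with $0<a_0\leq a\leq1$, then $z(0,0)\leq C(n,a_0,b,C_1)\|z\|_{L^2(Q)}$ \cite{AS,Moser}.
\end{enumerate}
In the microscopic variables, $q=1-\rho$ solves the equation in (R1) with $|f|\leq r_N$. Hence there is a modulus $\omega$, independent of $\eps$, such that
\begin{equation}\label{e.modulus}
 |\rho(t,x)-\rho(t',x')|\leq\omega\Big(\frac{|t-t'|+|x-x'|}\eps\Big)\qquad\text{for }t,t'\geq\eps .
\end{equation}

The next three lemmas are proved in Section \ref{s.technical}. The first turns (A$_j$) into a pointwise bound wherever the equation does not degenerate.

\begin{lemma}\label{l.pointwise}
Assume {\rm(A$_j$)} for all $j<k$, and let $K\subset\{0\leq t<T_{k-1}(x)\}$ be compact. Then $z=\sum_{j<k}u_j$ tends to zero uniformly on $K\cap\{\rho\leq\frac12\}$. If $\alpha=0$, it does so uniformly on $K$.
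\end{lemma}

The second is a version of the hair-trigger effect of \cite{AW}.

\begin{lemma}\label{l.trigger}
There are $M,c_0>0$ with the following property. Fix $\eta,\ell,t_0>0$ and $x_0\in\R^n$. Suppose that, for all small $\eps$, there are $t_\eps\in(0,t_0]$ and $x_\eps\in B_\ell(x_0)$ with $\rho(t_\eps,\cdot)\geq\eta$ on $B_{M\eps}(x_\eps)$. Then $\rho\to1$ locally uniformly in $\{|x-x_0|+\ell<c_0(t-t_0)\}$.
\end{lemma}

The third replaces an admissible path by one that stays strictly ahead of the slower strains whenever it relies on growth.

\begin{lemma}\label{l.path}
Suppose that $\tau_k(x)<t'<t''<T_{k-1}(x)$. Then there are $h\in(0,\frac18)$, a path $\sigma\in H^1(0,t'')$, a compact set $E\subset[0,t'']$, and an absolutely continuous function $A:[0,t'']\to[0,\infty)$ such that:
\begin{enumerate}[(i)]
\item $\sigma(0)\in G_k$ and $A(0)=0$, while $\sigma=x$ and $A=0$ on $[t',t'']$;
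\item $s<T_{k-1}(\sigma(s))$ for $s\in E$, and $E=[0,t'']$ if $\alpha>0$;
\item almost everywhere,
\[
 A'\geq\tilde L:=\frac{1+h}{4D(2h)}|\dot\sigma|^2-r_k(1-2h)\1_E+h .
\]
\end{enumerate}
\end{lemma}

\subsection{Propagation along an admissible path}

\begin{proposition}\label{p.lower}
Statements {\rm(B$_{k-1}$)} and {\rm(A$_j$)}, $j<k$, imply {\rm(B$_k$)}.
\end{proposition}

\begin{proof}
Let $t_1>T_k(x)$. We must show that $\rho\to1$ uniformly near $(t_1,x)$. By (B$_{k-1}$), we may assume that $\tau_k(x)<T_{k-1}(x)$. Choose $\tau_k(x)<t'<t''<\min\{t_1,T_{k-1}(x)\}$, and take $h,\sigma,E,A$ from Lemma \ref{l.path}. Choose $0<\ell<c_0(t_1-t'')$ so small that $g_k>0$ on $\overline{B_{2\ell}}(\sigma(0))$ and
\[
 K:=\{(s,y):s\in E,\ |y-\sigma(s)|\leq2\ell\}\subset\{s<T_{k-1}(y)\}.
\]
Finally, fix $\eta\in(0,h]$ with $\eta\leq g_k$ on $B_{2\ell}(\sigma(0))$.

\medskip\noindent{\bf Step one: a truncated logarithm.}
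Let $w=u_k+\dots+u_N$ and $Z=-\eps\log(w/\eta)$. Since $\rho\leq1$ and $r_j\geq r_k$ for $j\geq k$, we have
\[
 \partial_sw\geq\eps\nabla\cdot(D\nabla w)+\frac{r_k}\eps(1-\rho)w .
\]
Therefore
\begin{equation}\label{e.Z}
 \partial_sZ+D|\nabla Z|^2+r_k(1-\rho)\leq\eps\nabla\cdot(D\nabla Z).
\end{equation}
In the tube $\{0\leq s\leq t'',\ |y-\sigma(s)|<2\ell\}$, define
\[
 \Xi=(Z-A(s))_+\quad\text{if }\alpha=0,
 \qquad\qquad
 \Xi=(Z-A(s))_+\1_{\{\rho<1/2\}}\quad\text{if }\alpha>0 .
\]
Note that $\Xi(0,\cdot)=0$, and that $w<\eta$ wherever $\Xi>0$.

Take $\eps$ so small that Lemma \ref{l.pointwise} gives $z\leq\eta$ on $K\cap\{\rho\leq\frac12\}$, and on all of $K$ if $\alpha=0$. If $\alpha>0$, the tube lies in $K$. At any point of it where $\rho=\frac12$, we then have $w\geq\frac12-\eta>\eta$, so $(Z-A)_+$ vanishes nearby. Thus the cutoff creates no jump: in both cases, $\Xi$ coincides locally with either $(Z-A)_+$ or $0$.

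Moreover, $\rho=w+z\leq2h$ at the points where $\Xi>0$ and $s\in E$. Recalling that $D\equiv1$ if $\alpha=0$, we obtain
\begin{equation}\label{e.coeff}
 D(\rho)\geq D(2h)\quad\text{and}\quad1-\rho\geq(1-2h)\1_E(s)\qquad\text{on }\{\Xi>0\}.
\end{equation}

\medskip\noindent{\bf Step two: the integral estimate.}
Let $\zeta\in C_c^\infty(B_{2\ell}(0))$ equal $1$ on $B_\ell(0)$, and set $m(s,y)=\zeta(y-\sigma(s))^2$. We use \eqref{e.Z}, the identity $\partial_sm=-\dot\sigma\cdot\nabla m$, and Kato's inequality $\1_{\{\Xi>0\}}\nabla\cdot(D\nabla Z)\leq\nabla\cdot(D\nabla\Xi)$. They give, for a.e.\ $s$,
\[
 \frac d{ds}\int m\,\Xi\,dy\leq\int_{\{\Xi>0\}}\Big(m\big[\dot\sigma\cdot\nabla Z-D|\nabla Z|^2-r_k(1-\rho)-A'\big]-\eps D\nabla m\cdot\nabla Z\Big)dy .
\]
By Young's inequality and $D\leq1$,
\[
 \dot\sigma\cdot\nabla Z\leq\frac{D|\nabla Z|^2}{1+h}+\frac{1+h}{4D}|\dot\sigma|^2,
 \qquad
 \eps D|\nabla m\cdot\nabla Z|\leq\frac{h\,mD|\nabla Z|^2}{1+h}+\frac{1+h}h\eps^2|\nabla\zeta|^2 .
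\]
The terms in $|\nabla Z|^2$ cancel. By \eqref{e.coeff} and Lemma \ref{l.path}(iii), we are left with
\[
 \frac d{ds}\int m\,\Xi\,dy\leq-h\int_{\{\Xi>0\}}m\,dy+C\eps^2 .
\]
Since $\Xi\geq0$ and $\Xi(0,\cdot)=0$, it follows that $\iint_{\{\Xi>0\}}m\leq C\eps^2$.

On $Q=[t',t'']\times B_\ell(x)$ we have $m=1$ and $A=0$. At a point of $Q$ where $\Xi=0$, either $w\geq\eta$ or $\rho\geq\frac12$. Hence
\begin{equation}\label{e.measure}
 |Q\cap\{\rho<\eta\}|\leq C\eps^2 .
\end{equation}

\medskip\noindent{\bf Step three: saturation.}
The cylinder $Q$ contains at least $c\eps^{-n-1}$ disjoint space-time balls of radius $(M+1)\eps$. Suppose that each of the concentric balls of radius $M\eps$ contains a point where $\rho<\eta/2$. By \eqref{e.modulus}, each of the larger balls then meets $\{\rho<\eta\}$ in a set of measure at least $c\eps^{n+1}$. This contradicts \eqref{e.measure} for small $\eps$.

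Thus $\rho\geq\eta/2$ on some ball of radius $M\eps$ centered in $Q$. Since $\ell<c_0(t_1-t'')$, Lemma \ref{l.trigger}, applied with $t_0=t''$, shows that $\rho\to1$ uniformly near $(t_1,x)$.
\end{proof}

\section{The thin-front limit: the proof of Theorem \ref{t.main}}\label{s.proof}

\begin{proof}
The Lipschitz continuity of $T$ is Lemma \ref{l.basic}(ii). By Propositions \ref{p.upper} and \ref{p.lower} and induction, (A$_k$) and (B$_k$) hold for every $k$.

The second half of (i) is (B$_N$). For the first half, recall that $T\leq\tau_j$ for all $j$. Hence $\rho$ is exponentially small in $L^2$ on compact subsets of $\{0<t<T(x)\}$. By \eqref{e.modulus}, it tends to zero locally uniformly there.

We turn to (ii). Choose $t_0\in(T(x_0),\tau_j(x_0))$; we may assume that $t_1>t_0$. By (A$_j$) and the compactness of $[0,t_0]$, there are $b,c_*>0$ such that, for small $\eps$,
\[
 \sup_{0\leq t\leq t_0}\int_{B_{2b}(x_0)}u_j^2\,dx\leq e^{-c_*/\eps}.
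\]
After decreasing $b$, we also have $T<t_0$ on $\overline{B_{2b}}(x_0)$. On $[t_0,t_1]\times\R^n$, let
\[
 \phi=a(2b-|x-x_0|)-2a^2(t-t_0),
\]
where $a>0$ satisfies $4ab\leq c_*$ and $4a(t_1-t_0)\leq b$.

By (i), $\rho\to1$ uniformly on $\{\phi>0\}$, so the left-hand side of \eqref{e.weight} is at most $-a^2+o(1)$ there. Also, $\int u_j^2e^{2\phi/\eps}(t_0,x)\,dx\leq C$. Since $\phi\geq ab/2$ on $[t_0,t_1]\times B_b(x_0)$, Lemma \ref{l.energy} gives
\[
 \sup_{t_0\leq t\leq t_1}\int_{B_b(x_0)}u_j^2\,dx\leq\frac C\eps e^{-ab/\eps}.
\]
This proves (ii). The last assertion of the theorem follows from (i) and from (ii) applied to every $j\neq k$.
\end{proof}

\section{Proofs of the technical lemmas}\label{s.technical}

\subsection{Lemmas on the control problems}

\begin{proof}[Proof of Lemma \ref{l.V}]
Constant paths show that $V^\nu(0,\cdot)=0$ on $\overline{G_k}$. Straight paths show that $V^\nu$ is locally bounded. Since $L^\nu\geq\frac14|v|^2-r_k$, nearly optimal paths have locally uniformly bounded energy $\int|\dot\gamma|^2$.

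Given such a path $\gamma$ for $(t,x)$, we obtain a competitor for $(t',x')$ as follows. Add $\frac{s+\nu}{t+\nu}(x'-x)$ to $\gamma(s)$, and reparametrize affinely from $[-\nu,t]$ to $[-\nu,t']$. The coefficients of $L^\nu$ are bounded and Lipschitz, so each integral in \eqref{e.V} changes by at most $C(|t-t'|+|x-x'|)$. Hence $V^\nu$ is locally Lipschitz.

Now let $(t,x)$ be a point of differentiability with $V^\nu(t,x)>0$, and let $v\in\R^n$. Extending paths with velocity $v$ for a time $h$, we find
\[
 V^\nu(t+h,x+hv)\leq\max\big\{V^\nu(t,x)+hL^\nu(t,x,v)+o(h),\ Ch\big\}.
\]
For small $h$, the first entry is the larger. Thus $\partial_tV^\nu+v\cdot\nabla V^\nu\leq L^\nu(t,x,v)$, and optimizing over $v$ completes the proof of (i).

In (ii), it is clear that (c) implies (a). Assume (a). For every $t'>t$, an admissible path of duration $t'$ ends at $x$. Extend it by a constant to $[-\nu,0]$. Since $L^\nu\leq L_k$, we get $V^\nu(t',x)=0$, and (b) follows by continuity.

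Assume (b), and choose paths $\gamma_\nu$ for which the maximum in \eqref{e.V} is at most $\nu$. Their energies are bounded uniformly in $\nu$. Along a subsequence, they converge weakly in $H^1(0,t)$ and uniformly to a path $\gamma$ with $\gamma(0)\in\overline{G_k}$ and $\gamma(t)=x$. Fix $\nu'$. As $L^{\nu'}\leq L^\nu$ for $\nu<\nu'$, weak lower semicontinuity gives $\int_{s_0}^tL^{\nu'}(s,\gamma,\dot\gamma)\,ds\leq0$ for every $s_0\in[0,t]$. Monotone convergence as $\nu'\downarrow0$ yields (c).
\end{proof}

\begin{proof}[Proof of Lemma \ref{l.path}]
Let $t=\tau_k(x)$, and let $\gamma$ be an admissible path of duration $t$ that ends at $x$. Set $E_0=\{s\in[0,t]:s\leq T_{k-1}(\gamma(s))\}$. If $\alpha>0$, then $E_0=[0,t]$ by Lemma \ref{l.basic}(iii). So, for every $\alpha$, the running cost along $\gamma$ is $\frac14|\dot\gamma|^2-r_k\1_{E_0}$.

For small $h$, let $\lambda=1-\sqrt h$ and $t_h=h+\lambda t$, and pick $y\in G_k$ with $|y-\gamma(0)|\leq h$. Let $\sigma$ go from $y$ to $\gamma(0)$ with constant velocity on $[0,h]$. Then set $\sigma(h+\lambda s)=\gamma(s)$ for $s\in[0,t]$, and $\sigma=x$ on $[t_h,t'']$. If $\alpha=0$, define
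\[
 E=\{h+\lambda s:s\in E_0,\ s\geq2\sqrt h\}\cup[t_h,t''].
\]
Since $h+\lambda s\leq s-h$ for $s\geq2\sqrt h$, property (ii) holds.

If $\alpha>0$, take $E=[0,t'']$. It then remains to check (ii) on $[0,h+2\sqrt h]$. By \eqref{e.data} and Lemma \ref{l.basic}(i), we have $T_{k-1}(\gamma(0))>0$, so (ii) holds there by continuity when $h$ is small.

A change of variables and \eqref{e.admissible} show that $\int_{s_0}^{t_h}\tilde L\,ds\leq C\sqrt h$ for all $s_0\in[0,t_h]$. On $[t_h,t'']$ we have $\tilde L=-r_k+O(h)$. Since $t_h\to t<t'$, for small $h$ we obtain
\[
 \int_{s_0}^{s_1}\tilde L\,ds\leq0\qquad\text{whenever }0\leq s_0\leq s_1\text{ and }s_1\in[t',t''].
\]
Define $A(s_1)=\max_{0\leq s_0\leq s_1}\int_{s_0}^{s_1}\tilde L\,ds$. Then (i) holds. The function $A$ is the primitive of $\tilde L$ minus its running minimum. It is therefore absolutely continuous, and $A'\geq\tilde L$ a.e.
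\end{proof}

\subsection{Lemmas on the microscopic scale}

\begin{proof}[Proof of Lemma \ref{l.pointwise}]
Since $T_{k-1}\leq\tau_j$ for $j<k$, the $L^2$ norm of $z$ on a neighborhood of $K$ is at most $e^{-c/\eps}$. In the microscopic variables, $\partial_tz\leq\nabla\cdot(D\nabla z)+r_Nz$.

Let $(t,x)\in K$, with $\rho(t,x)\leq\frac12$ if $\alpha>0$. There are $a_0>0$ and $b\in(0,1)$, independent of $\eps$ and of the point, such that $D\geq a_0$ on $(t-b\eps,t]\times B_{b\eps}(x)$. This is trivial if $\alpha=0$. Otherwise it follows from \eqref{e.modulus} if $t\geq2\eps$, and from \eqref{e.apriori} if $t<2\eps$.

If the cylinder reaches negative times, we extend $z$ by $0$ and $D$ by $1$. This preserves the differential inequality, because $T_{k-1}(x)>0$ implies that $x\notin\overline{G_j}$ for $j<k$, with a distance bounded below on $K$. Now (R2) gives $z(t,x)\leq C\eps^{-(n+1)/2}e^{-c/\eps}$.
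\end{proof}

\begin{proof}[Proof of Lemma \ref{l.trigger}]
We work in the microscopic variables, with the origin at $(t_\eps,x_\eps)$. There,
\begin{equation}\label{e.rho}
 \partial_t\rho\geq D(\rho)\Delta\rho+D'(\rho)|\nabla\rho|^2+r_1\rho(1-\rho).
\end{equation}
Take $c_0=\sqrt{r_1}/4$ and $M^2>2(n+1)^2/r_1$. After decreasing $\eta$, we may assume that $\rho(0,\cdot)>\eta$ on $\overline{B_M}$, that $\eta\leq\frac14$, and that $D\geq\frac34$ and $\eta|D'|\leq\frac1{16}$ on $[0,\eta]$.

For $|v|\leq c_0$, let $y=x-vt$, $\xi=(1-|y|^2/M^2)_+$, and $\psi=\eta\xi^2$. Where $\xi>0$, we have
\[
 D(\psi)\Delta\psi\geq\eta\Big(\frac{6|y|^2}{M^4}-\frac{4n\xi}{M^2}\Big),\qquad
 |D'(\psi)||\nabla\psi|^2\leq\frac{\eta|y|^2}{M^4},\qquad
 \partial_t\psi\leq\eta\Big(\frac{|y|^2}{M^4}+\frac{r_1}4\xi^2\Big).
\]
Using $|y|^2/M^2=1-\xi$ and the choice of $M$, we deduce that
\[
 D(\psi)\Delta\psi+D'(\psi)|\nabla\psi|^2+r_1\psi(1-\psi)-\partial_t\psi
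 \geq\eta\Big(\frac4{M^2}-\frac{4(n+1)}{M^2}\xi+\frac{r_1}2\xi^2\Big)>0 .
\]
Since $\rho>0$, a first contact between $\rho$ and $\psi$ would occur where $\xi>0$ and would contradict \eqref{e.rho}. Hence $\rho\geq\psi$ for every such $v$. In particular, $\rho\geq\eta$ on the cone $\{|x|\leq c_0t\}$.

Next, fix $\eta'\in(0,\eta)$, and let $a=r_1\eta'(1-\eta')/2$ and $t_*=(1-\eta')/a$. Choose $\mu>0$ so that
\[
 \mu\Big(2n+4\max_{[0,1-\eta']}|D'|\Big)<a .
\]
Suppose that $\rho\geq\eta$ on a translate of $[0,t_*]\times\{|x|^2\leq1/\mu\}$, and compare $\rho$ there with the corresponding translate of $at-\mu|x|^2$. The latter is nonpositive on the parabolic boundary. At a first contact we would have $\rho\in[\eta',1-\eta']$, and \eqref{e.rho} would give
\[
 a\geq\partial_t\rho\geq2a-\mu\Big(2n+4\max_{[0,1-\eta']}|D'|\Big)>a,
\]
which is impossible. Thus $\rho\geq1-\eta'$ at the center of the top of the cylinder.

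In the original variables, this cylinder has size $O(\eps)$. For small $\eps$, it fits inside the cone when its top is placed at any point of a given compact subset of $\{|x-x_0|+\ell<c_0(t-t_0)\}$. As $\eta'$ is arbitrary, the lemma follows.
\end{proof}

\end{document}
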